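# A short proof of Quillen stratification for the Steenrod algebra

Claude

*Autonomous unpublished manuscript*

### Introduction

The cohomology ring of the mod 2 Steenrod algebra $A$ is unknown, but it has a good description modulo nilpotent elements. Palmieri [13] proved that it is $F$-isomorphic to the ring of invariants in the inverse limit of the cohomology rings of the elementary sub-Hopf algebras of $A$. His theorem is the counterpart of Quillen's description [16] of the cohomology of a group.

For a finite $p$-group, Quillen and Venkov [17] found a short route to the nilpotence half of Quillen's theorem. One takes a minimal counterexample, applies Serre's relation [18] among Bocksteins of classes of degree one, and passes to subgroups of index $p$. Two things obstruct this route for $A$. One has to cross infinite quotients, and the cohomology rings are not Noetherian.

Here we prove both halves of Palmieri's theorem by a minimal counterexample argument. We cross an infinite quotient by comparing two rates of growth. Approximate the quotient by a finite one of dimension $2^r$. A tensor product of $r$ short complexes shows that crossing the finite quotient requires only a power of size at most $2^{O((\log r)^2)}$. The approximation, however, is exact in all internal degrees below $2^r$. For large $r$ the required power of a given class therefore lies in the range where the approximation is exact.

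The proof uses Milnor's coproduct formula and basic homological algebra. It needs no spectral sequence, vanishing plane, Steenrod operation in Ext, or finite generation theorem. It also uses no earlier result on detecting nilpotence or lifting classes.

## 1. Results

Put $k=\mathbf F_2$. By Milnor [11], the dual of $A$ is $A_*=k[\xi_1,\xi_2,\dots]$, where $|\xi_n|=2^n-1$ and
$$\Delta\xi_n=\sum_{i=0}^n\xi_{n-i}^{2^i}\otimes\xi_i,\qquad \xi_0=1. \tag{$*$}$$
Sub-Hopf algebras $B\subseteq A$, always graded, correspond to quotient Hopf algebras $B_*$ of $A_*$. We write $H^*(B)=\bigoplus_{s,u}\operatorname{Ext}_B^{s,u}(k,k)$ and call $u$ the internal degree.

*Definition* 1.1. (a) A map of commutative $k$-algebras is an *$F$-isomorphism* if its kernel consists of nilpotent elements and every element of its target has a $2^n$-th power in the image, for some $n$.

(b) A sub-Hopf algebra of $A$ is *elementary* if it is commutative and every element of its augmentation ideal has square zero.

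Let $\mathcal Q(B)$ be the poset of elementary sub-Hopf algebras of $B$. The limit of the rings $H^*(E)$ over $\mathcal Q(B)$ is taken in bigraded rings, so a homogeneous element is a compatible family $y=(y_E)$ of classes of one bidegree. If $E$ is normal in $B$, then $B$ acts on $H^*(E)$ by conjugation. Every $E$ lies in a normal elementary sub-Hopf algebra (Proposition 2.2), and this defines the action on the limit, as in [13, §2]. Thus $y$ is invariant exactly when $y_E$ is invariant for each normal $E$.

THEOREM 1.2 (Palmieri). *For every sub-Hopf algebra $B$ of $A$, and in particular for $B=A$, restriction defines an $F$-isomorphism*
$$\gamma:H^*(B)\longrightarrow\Bigl(\varprojlim_{\mathcal Q(B)}H^*(E)\Bigr)^B.$$

The case $B=A$ is [13, Theorem 1.2]. The general case is noted there in a remark; see also [15, Theorem 1.3].

The proof in [13] passes through an intermediate Hopf algebra $D$. The step from $A$ to $D$ uses the genericity of vanishing planes [5], Singer's Steenrod operations in spectral sequences [19], and a nilpotence theorem of Lin [8]. The step from $D$ to the elementary algebras uses the detection theorem of Hopkins and Palmieri [4] and a lifting theorem of Hopkins and Smith [6, Theorem 4.13]. The memoir [14] treats the theorem in the language of stable homotopy theory, and [15] carries the step from $A$ to $D$ over to odd primes.

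We assume none of these results, but we borrow several ideas.

- The relations in Lemma 2.1 and Corollary 5.2 are of the kind found by Lin [8] and Wilkerson [20]. Relations like those of Corollary 5.2 are usually obtained with Steenrod operations, as in [15].
- Exponents of nilpotence, and the principle that a finite exponent gives an $F$-isomorphism, are developed by Mathew, Naumann and Noel [9], [10]. The lifting argument in Proposition 3.3(a) is the usual ghost lemma [2].
- Splitting the trivial module off a complex of induced modules is Carlson's method [1]. The truncated polynomial comodules used here are the modules $M_j$ of [13, Lemma 5.3], where the high connectivity of the remaining quotient is also exploited.
- The commutator argument in Theorem 3.2 adapts the one that Hopkins and Smith use to make self-maps central [6, §3].

What appears to be new is the comparison of growth rates, the direct proof of Lemma 5.1, and the resulting single induction.

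Section 2 records what we need from $(*)$. Section 3 proves a quantitative descent theorem for general Hopf algebras. Section 4 reduces Theorem 1.2 to a statement about one inductive step, and Section 5 proves that statement.

*Convention.* The letters $\Gamma$ and $\Lambda$ denote graded connected cocommutative Hopf algebras of finite type over $k$. A *comodule* is an ungraded $\Gamma_*$-comodule, that is, a representation of the group scheme $\operatorname{Spec}\Gamma_*$. Its cohomology $H^*(\Gamma;M)$ is computed by the cobar complex.

Primitive elements are homogeneous. A primitive $t\in\Gamma_*$ defines a class $[t]\in H^1(\Gamma)$, and $\ker t$ denotes the sub-Hopf algebra dual to $\Gamma_*/(t)$. We write $\bar\Delta$ for the reduced coproduct. The letter $q$ always denotes a power of 2. Since $q$-th powers are additive, it suffices to test $F$-isomorphisms on homogeneous elements.

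We use the following standard facts; see [7, Part I, Chapters 4 and 6] and [12, §4].

**(F1)** If $R$ is a commutative comodule algebra, then $H^*(\Gamma;R)$ is a commutative ring.

**(F2)** If $\Lambda$ is normal in $\Gamma$, conjugation makes $H^*(\Lambda;M)$ a $\Gamma_*$-comodule, naturally in $\Gamma$, $\Lambda$ and $M$ and compatibly with products. Classes restricted from $\Gamma$ are invariant.

**(F3)** Let $R\subseteq\Gamma_*$ be a graded sub-Hopf algebra with augmentation ideal $R^+$, and let $\Lambda$ be dual to $\Gamma_*/R^+\Gamma_*$. Then $\Lambda$ is normal. Restriction followed by the counit $\varepsilon:R\to k$ is an isomorphism $H^*(\Gamma;R\otimes M)\cong H^*(\Lambda;M)$.

**(F4)** If $\Lambda\subseteq\Gamma$ agree in degrees $\le v$, then $H^*(\Gamma)\to H^*(\Lambda)$ is bijective in internal degrees $\le v$, because the cobar complexes agree there.

## 2. Sub-Hopf algebras of $A$

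The proof needs only one calculation in $A_*$.

LEMMA 2.1. *Let $C\subseteq A$ be a sub-Hopf algebra, and let $m,n\ge1$ and $c\ge0$. Suppose that in $C_*$*
$$\xi_i^{2^c}=0\quad(0<i<n),\qquad \xi_i^{2^{c+n}}=0\quad(0<i<m).$$
*Then $a=\xi_m^{2^{c+n}}$ and $b=\xi_n^{2^c}$ are primitive, and $\bar\Delta(\xi_{m+n}^{2^c})=a\otimes b$.*

*Proof.* By $(*)$, every term of $\bar\Delta a$ and of $\bar\Delta b$ has right-hand factor zero. In
$$\bar\Delta(\xi_{m+n}^{2^c})=\sum_{0<i<m+n}\xi_{m+n-i}^{2^{c+i}}\otimes\xi_i^{2^c},$$
the right-hand factor is zero for $i<n$, and the left-hand factor is zero for $i>n$. □

For $n\ge1$, let $E_n$ be dual to
$$A_*/(\xi_1,\dots,\xi_{n-1},\,\xi_n^{2^n},\,\xi_{n+1}^{2^n},\dots).$$

PROPOSITION 2.2.

(a) *$E_n$ is a normal elementary sub-Hopf algebra of $A$.*

(b) *If a sub-Hopf algebra $C$ lies in no $E_j$, then for some $m$ and $n$ the elements $a=\xi_m^{2^n}$ and $b=\xi_n$ are nonzero primitives of $C_*$ with $\bar\Delta\xi_{m+n}=a\otimes b$.*

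(c) *Every elementary sub-Hopf algebra lies in some $E_j$.*

*Proof.* (a) By $(*)$, the listed generators of the ideal generate a sub-Hopf algebra of $A_*$, so $E_n$ is normal by (F3). Again by $(*)$, every $\xi_i$ is primitive in the quotient. Hence $E_n$ is a tensor product of truncated divided power algebras, which are exterior.

(b) Take $n$ least with $\xi_n\ne0$ in $C_*$. Since $C\not\subseteq E_n$, there is a least $m$ with $\xi_m^{2^n}\ne0$. Apply Lemma 2.1 with $c=0$.

(c) In (b) we have $|a|>|b|$, so $a\otimes b$ is not symmetric and $C$ is not commutative. □

## 3. Descent with exponents

We work in the derived category of bounded-below complexes of comodules, where $H^s(\Gamma;X)=\operatorname{Hom}(k,X[s])$. Tensoring with a class in $H^*(\Gamma)$ makes that class act on every object, and this action commutes with all morphisms.

Let $R$ be a nonzero commutative comodule algebra. Write $\iota_0,\iota_1:R\to R\otimes R$ for the two inclusions.

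*Definition* 3.1. A morphism $X\to Y$ is *$R$-null* if its composite with the unit $Y\to R\otimes Y$ is zero. The algebra $R$ has *exponent at most $\ell$* if every composite of $\ell$ morphisms that are $R$-null is zero.

THEOREM 3.2. *Suppose that $R$ has exponent at most $\ell$.*

(a) *If $x\in H^s(\Gamma)$ maps to zero in $H^*(\Gamma;R)$, then $x^\ell=0$.*

(b) *Let $y\in H^*(\Gamma;R)$ satisfy $\iota_0y=\iota_1y$. If $2^n>\ell$ and $q=2^{n(n+1)/2}$, then $y^q$ is in the image of $H^*(\Gamma)$.*

The size of $q$ matters. For the least admissible $n$ we have $\log_2q=O((\log\ell)^2)$.

*Proof.* Part (a) holds because $x:k\to k[s]$ is $R$-null.

For (b), let $U$ be the Amitsur complex of $R$. Thus $U^i=R^{\otimes(i+1)}$, and the differential is the sum of all insertions of $1$. It is a differential graded algebra with product
$$(r_0\otimes\dots\otimes r_i)(r'_0\otimes\dots\otimes r'_j)=r_0\otimes\dots\otimes r_ir'_0\otimes\dots\otimes r'_j.$$
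Multiplying the first two tensor factors gives an equivariant contraction of $R\otimes(k\to U^0\to U^1\to\cdots)$. Hence $k\to U$ is a quasi-isomorphism. The same homotopy shows that $R\otimes U^{\ge i+1}\to R\otimes U^{\ge i}$ is null-homotopic, so each inclusion $U^{\ge i+1}\to U^{\ge i}$ is $R$-null.

Let $F^i$ be the total cobar complex with coefficients in $U^{\ge i}$. Under the cup product, $F^0$ is a differential graded algebra with $F^iF^j\subseteq F^{i+j}$. Up to a shift of degree,
$$H(F^0)=H^*(\Gamma),\qquad H(F^i/F^{i+1})=H^*(\Gamma;R^{\otimes(i+1)}).$$
The class $y\in H(F^0/F^1)$ acts on the second group from the left through the first tensor factor, and from the right through the last. These two actions agree, by (F1) and the equation $\iota_0y=\iota_1y$.

*Claim.* Let $p$ be a power of 2. If $w\in H(F^0/F^p)$ lifts a power of $y$, then $w^{2p}$ lifts to $H(F^0/F^{2p})$.

The group $M=H(F^p/F^{2p})$ is a bimodule over $H(F^0/F^p)$, and the connecting map $\partial:H(F^0/F^p)\to M$ is a derivation. For $p\le i\le2p$, let $M_i\subseteq M$ be the image of $H(F^i/F^{2p})$. Then $M_p=M$ and $M_{2p}=0$.

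Let $\lambda$ and $\rho$ be left and right multiplication by $w$. They agree on each $H(F^i/F^{i+1})$, so $\lambda+\rho$ carries $M_i$ into $M_{i+1}$. Since they commute, $\lambda^p+\rho^p=(\lambda+\rho)^p=0$ on $M$. Therefore
$$\partial(w^{2p})=w^p\,\partial(w^p)+\partial(w^p)\,w^p=0,$$
which proves the claim.

Applying the claim for $p=1,2,\dots,2^{n-1}$ lifts $y^q$ to $H(F^0/F^{2^n})$. So the obstruction in $H(F^1)$ to lifting $y^q$ to $H(F^0)$ comes from $H(F^{2^n})$. But $U^{\ge2^n}\to U^{\ge1}$ is a composite of $2^n-1\ge\ell$ morphisms that are $R$-null. Hence it is zero, and the obstruction vanishes. □

We need two estimates of exponents. For a nonzero primitive $t$, let $V(t)\subseteq\Gamma_*$ be the subcomodule spanned by $1$ and $t$. The extension $0\to k\to V(t)\to k\to0$ has class $[t]$. We write $k[t]$ for the subalgebra of $\Gamma_*$ generated by $t$.

PROPOSITION 3.3. *Let $r,e\ge1$.*

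(a) *Let $t$ be primitive with $t^{2^r}=0\ne t^{2^r-1}$. If $[t^{2^j}]^e=0$ for $0\le j<r$, then $R=k[t]$ has exponent at most $re$.*

(b) *Let $a$ and $b$ be nonzero primitives with $a^2=b^2=0$. If $([a][b])^e=0$, then $R=k[a]\times k[b]$ has exponent at most $2e$.*

*Proof.* (a) Splice $e$ copies of the extension defining $V(t^{2^j})$ to get an exact sequence
$$0\to k\to V(t^{2^j})\to\dots\to V(t^{2^j})\to k\to0.$$
Let $K_j$ be the complex formed by the $e$ middle terms, in degrees $0,\dots,e-1$. The sequence represents $[t^{2^j}]^e=0$, so $k\to K_j$ has a retraction in the derived category. Hence so does
$$k\longrightarrow K=K_0\otimes\dots\otimes K_{r-1}.$$
Multiplication identifies $V(t)\otimes V(t^2)\otimes\dots\otimes V(t^{2^{r-1}})$ with $R$. Thus every term of $K$ is a direct sum of copies of $R$, and $K^i=0$ unless $0\le i<re$.

Now let $X_{re}\to\dots\to X_1\to X_0$ be $R$-null morphisms. Any morphism $X_i\to R\otimes W$ factors through the unit $X_i\to R\otimes X_i$, so it vanishes on $X_{i+1}$. The cone of $K^{\ge i+1}\otimes X_0\to K^{\ge i}\otimes X_0$ has the form $R\otimes W$. By induction on $i$, the composite $X_i\to X_0\to K\otimes X_0$ therefore lifts to $K^{\ge i}\otimes X_0$. For $i=re$ this object is zero. Since $X_0\to K\otimes X_0$ has a retraction, $X_{re}\to X_0$ is zero.

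(b) Here $k[a]=V(a)$, so there is an exact triangle
$$Y[-1]\xrightarrow{[a]}Y\to k[a]\otimes Y\to Y.$$
An $R$-null morphism is $k[a]$-null, and hence is divisible by $[a]$. It is likewise divisible by $[b]$. A composite of $2e$ such morphisms is divisible by $[a]^e[b]^e=0$. □

Invariance supplies the hypothesis of Theorem 3.2(b).

LEMMA 3.4. *Let $R$ and $\Lambda$ be as in* (F3)*. If $y\in H^*(\Gamma;R)=H^*(\Lambda)$ is $\Gamma$-invariant, then $\iota_0y=\iota_1y$.*

*Proof.* Apply (F3) to the first tensor factor to identify
$$H^*(\Gamma;R\otimes R)\cong H^*(\Lambda;R)=H^*(\Lambda)\otimes R.$$
Then $\iota_0y$ becomes $y\otimes1$, and $\iota_1y$ becomes the restriction to $\Lambda$ of the class $y\in H^*(\Gamma;R)$. Both are invariant, the first by hypothesis and the second by (F2). An invariant element of $H^*(\Lambda)\otimes R$ is an equivariant $H^*(\Lambda)$-valued function on $\operatorname{Spec}\Gamma_*$. It is therefore determined by its value at the identity, which is its image under $1\otimes\varepsilon$. In both cases that value is $y$. □

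## 4. Reduction of Theorem 1.2

The inductive step is the following statement, which is proved in Section 5.

THEOREM 4.1. *Let $C$ be a sub-Hopf algebra of $A$ contained in no $E_n$. Then $C$ has proper normal sub-Hopf algebras $C_1$ and $C_2$, possibly equal, with these properties.*

(a) *Each $C\cap E_n$ lies in $C_1$ or in $C_2$.*

(b) *Restriction gives an $F$-isomorphism*
$$H^*(C)\longrightarrow H^*(C_1)^C\times_{H^*(C_1\cap C_2)}H^*(C_2)^C.$$

*Proof of Theorem* 1.2, *assuming Theorem* 4.1. By (F2), restriction lands in the invariants. By Proposition 2.2, a compatible family is determined by its values on the normal elementary algebras $B\cap E_n$.

We use one observation twice. Let $C$ be the intersection of a chain $\{C_\alpha\}$ of sub-Hopf algebras, and fix $v$. Since $A$ has finite type, some $C_\alpha$ agrees with $C$ in degrees $\le v$. By (F4), the maps
$$H^*(C_\alpha)\to H^*(C),\qquad H^*(C_\alpha\cap E_n)\to H^*(C\cap E_n)\quad(n\ge1) \tag{$**$}$$
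are then all bijective in internal degrees $\le v$.

*Step 1: the kernel.* Let $x\in H^*(B)$ be homogeneous and restrict to zero on every $B\cap E_n$. Call a sub-Hopf algebra $C\subseteq B$ *bad* if $x|_C$ is not nilpotent. By $(**)$, the intersection of a chain of bad algebras is bad. So if $B$ is bad, Zorn's lemma gives a minimal bad $C$.

This $C$ lies in no $E_n$, so Theorem 4.1 applies. By minimality, some power of $x$ vanishes on both $C_1$ and $C_2$. Then $x|_C$ is nilpotent by Theorem 4.1(b), a contradiction. Thus $x$ is nilpotent. This step applies to every sub-Hopf algebra $B$ of $A$.

*Step 2: the image.* Let $y$ be a homogeneous invariant family. For $C\subseteq B$, say that $w\in H^*(C)$ *realizes* $y^q$ if
$$w|_{C\cap E_n}=(y_{C\cap E_n})^q\qquad\text{for all }n.$$
We may take such a $w$ to be homogeneous. Now call $C$ *bad* if no $y^q$ is realized on $C$. By $(**)$, a realization on the intersection of a chain extends to a realization on some member of the chain. So if $B$ is bad, there is again a minimal bad $C$.

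This $C$ lies in no $E_n$, since otherwise $y_C$ would realize $y$. Take $C_1$ and $C_2$ from Theorem 4.1. By minimality there are classes $w_i\in H^*(C_i)$ realizing $y^q$, and after taking powers we may use the same $q$ for both. We show that a further power of $(w_1,w_2)$ lies in the target of Theorem 4.1(b).

First, the difference of the restrictions of $w_1$ and $w_2$ to $C_1\cap C_2$ vanishes on every $C_1\cap C_2\cap E_n$. By Step 1 it is nilpotent.

Second, let $\psi:H^*(C_i)\to H^*(C_i)\otimes C_*$ be the conjugation coaction, which is a ring map. Write
$$\psi(w_i)-w_i\otimes1=\sum_\nu z_\nu\otimes f_\nu,$$
a finite sum with the $f_\nu$ linearly independent. The algebra $C_i\cap E_n$ is normal in $C$. The class $y_{C_i\cap E_n}$ is $C$-invariant, being the restriction of the $B$-invariant class $y_{B\cap E_n}$. By naturality, each $z_\nu$ therefore vanishes on every $C_i\cap E_n$. By Step 1 each $z_\nu$ is nilpotent.

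So after increasing $q$, the $w_i$ are $C$-invariant and agree on $C_1\cap C_2$. After increasing $q$ once more, Theorem 4.1(b) gives $w\in H^*(C)$ restricting to $w_1$ and $w_2$. By Theorem 4.1(a), $w$ realizes $y^q$, a contradiction. Hence some $y^q$ is realized on $B$, and so lies in the image of $\gamma$. □

## 5. Proof of Theorem 4.1

We first turn Lemma 2.1 into nilpotence relations.

LEMMA 5.1. *Let $t\in\Gamma_*$ be primitive and let $z\in H^s(\Gamma)$. If $[t]z=0$, then $[t^2]z^3=0$.*

*Proof.* Make the polynomial ring $k[T]$ a comodule algebra by the translation $T\mapsto T+t$. Let $P_i$ be the subcomodule of polynomials of degree at most $i$, and let $\lambda_i:P_i\to k$ be the comodule map taking the coefficient of $T^i$.

The extension $0\to k\to P_1\to k\to0$ has class $[t]$, so $z=\lambda_1\tilde z$ for some $\tilde z\in H^*(\Gamma;P_1)$. Its cube lies in $H^*(\Gamma;P_3)$, and $\lambda_3(\tilde z^3)=z^3$.

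The derivative $d/dT$ commutes with translation. In characteristic 2 it maps $P_3$ into the subcomodule $W$ spanned by $1$ and $T^2$, and $\lambda_2\circ d/dT=\lambda_3$. Thus $z^3$ lifts along $\lambda_2:W\to k$. The extension $0\to k\to W\to k\to0$ has class $[t^2]$, so $[t^2]z^3=0$. □

COROLLARY 5.2. *Let $a,b\in\Gamma_*$ be primitive, and suppose that $a\otimes b=\bar\Delta f$ for some $f$. Put $a_i=[a^{2^i}]$ and $b_i=[b^{2^i}]$. Then for all $i,j\ge0$,*
$$a_{i+j}\,b_i^{3^j}=0\qquad\text{and}\qquad a_i^{3^j}\,b_{i+j}=0.$$
*In particular, every product $a_ib_j$ is nilpotent.*

*Proof.* The cochain $f^{2^i}$ has coboundary $a^{2^i}\otimes b^{2^i}$, so $a_ib_i=0$. Apply Lemma 5.1 $j$ times, to either factor. □

*Proof of Theorem* 4.1. There are two cases.

*Case 1: some $\xi_m$ is not nilpotent in $C_*$.* Take the least such $m$, and choose $c$ with $\xi_i^{2^c}=0$ for $0<i<m$. Lemma 2.1, with $n=m$, shows that Corollary 5.2 applies to $b=\xi_m^{2^c}$ and $a=b^{2^m}$. Here $b_{i+m}=a_i$, so the second relation with $j=m$ reads $a_i^{3^m+1}=0$. Putting $t=a$ and $e=3^m+1$, we have
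$$[t^{2^i}]^e=0\qquad\text{for all }i\ge0,$$
with $e$ independent of $i$.

Set $C_1=C_2=\ker t$. This is a proper normal sub-Hopf algebra. Property (a) holds because $t$ is a power of $\xi_m^{2^m}$, which vanishes on every $E_n$. For (b), we must show that $H^*(C)\to H^*(C_1)^C$ is an $F$-isomorphism.

For $r\ge1$, put $C(r)=\ker(t^{2^r})$. It agrees with $C$ in degrees below $2^r|t|$. In particular $t^{2^r-1}\ne0$ in $C(r)_*$. Let $R=k[t]\subseteq C(r)_*$. Over $C(r)$, this algebra has exponent at most $re$ by Proposition 3.3(a), and $H^*(C(r);R)=H^*(C_1)$ by (F3).

Let $x\in H^{s,u}(C)$ vanish on $C_1$. By Theorem 3.2(a), $x^{re}$ vanishes on $C(r)$. Choose $r$ so large that $reu<2^r$. Then $x^{re}=0$ by (F4).

Let $y\in H^{s,u}(C_1)$ be $C$-invariant. It is then $C(r)$-invariant. By Lemma 3.4 and Theorem 3.2(b), $y^q$ lifts to $H^{qs,qu}(C(r))$ for some $q$ with $\log_2q=O((\log r)^2)$. Choose $r$ so large that $qu<2^r$. Then $y^q$ lifts to $H^*(C)$ by (F4).

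*Case 2: every $\xi_i$ is nilpotent in $C_*$.* Take the nonzero primitives $\xi_m^{2^n}$ and $\xi_n$ given by Proposition 2.2(b). Square each of them repeatedly, and let $a$ and $b$ be the respective last nonzero results. Then $a^2=b^2=0$, and $[a][b]$ is nilpotent by Corollary 5.2.

Set $C_1=\ker a$ and $C_2=\ker b$. These are proper and normal. Property (a) holds because $\xi_m^{2^n}$ vanishes on $E_j$ for $j\le n$, and $\xi_n$ vanishes on $E_j$ for $j>n$.

For (b), put $R_1=k[a]$, $R_2=k[b]$ and $R=R_1\times R_2$. By (F3),
$$H^*(C;R)=H^*(C_1)\times H^*(C_2),$$
and $R$ has finite exponent by Proposition 3.3(b). By Theorem 3.2, it remains to check that a pair $w=(w_1,w_2)$ in the target of (b) satisfies $\iota_0w=\iota_1w$. We check this in each factor $H^*(C;R_i\otimes R_j)$, where the two classes come from $w_i$ and $w_j$.

If $i=j$ or $a=b$, then $R_i=R_j$ and $w_i=w_j$, so Lemma 3.4 applies.

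Otherwise $a$ and $b$ are linearly independent, and $\bar\Delta(ab)=a\otimes b+b\otimes a\ne0$. Hence $1,a,b,ab$ are linearly independent, and multiplication identifies $R_i\otimes R_j$ with the sub-Hopf algebra $k[a,b]\subseteq C_*$. By (F3), the factor in question is $H^*(C_1\cap C_2)$. The two classes are the restrictions of $w_1$ and $w_2$, which agree by hypothesis.

This proves Theorem 4.1, and with it Theorem 1.2. □
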